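\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm, mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Roman{introtheorem}}

\newcommand{\A}{{\mathscr A}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\O}{{\mathscr O}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\git}{/\!\!/}
\newcommand{\pr}{{\mathrm{pr}}}

\title[The Oka principle for equivariant isomorphisms]{A short proof of the Oka principle for equivariant isomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Consider two normal Stein spaces with generic actions of a reductive complex Lie group $G$, locally $G$-biholomorphic over a common quotient. Kutzschebauch, L\'arusson, and Schwarz showed that the spaces are $G$-biholomorphic if one of them is equivariantly contractible for a maximal compact subgroup, or if they are smooth and there is a fibrewise holomorphic $G$-diffeomorphism between them over the quotient.

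We give a short proof of these theorems that uses neither Grauert's Oka principle nor its equivariant version. The main step is to cut a bundle along a moving real hypersurface and integrate a linear differential equation in the position of the cut. In the second theorem, any smooth equivariant map over the quotient turns out to suffice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{s:introduction}

\noindent
In its most basic form, Grauert's Oka principle \cite{Grauert} states that a topologically trivial holomorphic principal bundle over a Stein space is holomorphically trivial. Heinzner and Kutzschebauch \cite{HK} extended it to bundles with an action of a reductive group, following Cartan's exposition \cite{Cartan}. Kutzschebauch, L\'arusson, and Schwarz \cite{KLS15} then used the equivariant theorem to pass from local to global equivariant biholomorphisms. Our purpose is to prove their main results directly, without quoting any Oka principle for a nonabelian group.

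Throughout, $G$ is a reductive complex Lie group and $K$ is a maximal compact subgroup. Let $G$ act holomorphically on connected normal Stein spaces $X$ and $Y$ whose categorical quotients have been identified with a single space $Q$. Write $p:X\to Q$ and $p':Y\to Q$ for the quotient maps. A map that commutes with the quotient maps is said to be \textit{over} $Q$. The spaces are \textit{locally $G$-biholomorphic over $Q$} if $Q$ is covered by open sets $U_i$ admitting $G$-biholomorphisms $\phi_i:p^{-1}(U_i)\to p'^{-1}(U_i)$ over $U_i$.

Let $X_\pr$ be the union of the closed orbits with trivial stabiliser, and set $Q_\pr=p(X_\pr)$. The action is \textit{generic} if $X\setminus X_\pr$ is a subvariety of codimension at least $2$. The space $X$ is \textit{$K$-contractible} if its identity map is homotopic to a constant through $K$-equivariant maps. The first main result of \cite{KLS15} reads as follows (Theorems \ref{t:abelian} and \ref{t:contractible} below).

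\begin{introtheorem} \label{t:first}
Suppose that the normal Stein $G$-spaces $X$ and $Y$ are generic and locally $G$-biholomorphic over $Q$. They are $G$-biholomorphic over $Q$ in each of the following cases.
\begin{enumerate}
\item $X$ is $K$-contractible.
\item $G$ is abelian, and $X$ is smooth and $\Z$-acyclic.
\end{enumerate}
\end{introtheorem}

The second main result of \cite{KLS15} is the special case of the next theorem in which the given map is a diffeomorphism and is holomorphic on every fibre of $p$ (see Theorem \ref{t:smooth}).

\begin{introtheorem} \label{t:second}
Suppose that the Stein $G$-manifolds $X$ and $Y$ are generic and locally $G$-biholomorphic over $Q$. If there is a smooth $G$-equivariant map $X\to Y$ over $Q$, then there is a $G$-biholomorphism $X\to Y$ over $Q$.
\end{introtheorem}

As in \cite{KLS15}, the problem is to find an equivariant holomorphic section of a principal bundle over $X$. There, the analytic work is left to \cite{HK}. Here it is done in Section \ref{s:oka}, using the following observation. Suppose that a bundle is trivialised near each level set $\{u=t\}$ of a real function $u$, analytically in $t$. Keep the bundle on $\{u\leq t\}$ and continue it by the trivial bundle on $\{u\geq t\}$. As $t$ increases, we get an analytic family leading from the trivial bundle to the given one. Parallel transport in $t$ shows that the two are isomorphic. Applied to each real coordinate on $Q$ in turn, this reduces the problem to level sets that are points of $Q$, where the Stone--Weierstrass theorem is enough. No nonlinear splitting lemma and no higher homotopy groups are needed.

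There are two further simplifications. For Theorem \ref{t:second}, the deformation of the given map, carried out in \cite{KLS15} by a double induction over the Luna strata and their coverings, is replaced by one local limit argument (Lemma \ref{l:limit}). For Theorem \ref{t:first}(2), Smith's fixed point theorem takes the place of the theorems of Oliver and Mann.

The later proofs of equivariant Oka principles known to us either adapt Cartan's method \cite{KLS17a, KLS18} or combine a nonlinear splitting lemma with Studer's homotopy theorem \cite{Studer, KLS25}. They give more than we do. In particular, \cite{KLS17a} treats fibrewise holomorphic diffeomorphisms without assuming genericity, and deforms them to biholomorphisms. We prove only existence, and we do not discuss the supplementary results on homeomorphisms in \cite{KLS15}.

Several ideas are borrowed. The bundle of Section \ref{s:generic}, the use of the covering homotopy theorem, and the rescaling of an equivariant map to its normal derivative come from \cite{KLS15}. Kempf--Ness sets entered Oka theory in \cite{HK}. Cutting along one real direction at a time is classical; see \cite{Cartan}, and \cite{BH} for a recent short treatment in $K$-theory. Passing to a graph in a larger space goes back to Oka \cite{Oka}, and the cohomological construction of holomorphic connections to Atiyah \cite{Atiyah}. Families of local holomorphic solutions indexed by the base point occur in Gromov's sheaf method \cite{Gromov} and as the maps of type $\mathcal F$ in \cite{KLS17a}. To our knowledge, the use of the position of the cut as a holomorphic variable (Lemma \ref{l:slide}) is new, as is Lemma \ref{l:limit}.

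Finally, \cite{KLS15} draws the following consequence for the linearisation problem.

\begin{introtheorem} \label{t:third}
A Stein $G$-manifold that is locally $G$-biholomorphic to a generic $G$-module over a common quotient is $G$-biholomorphic to that module.
\end{introtheorem}

This is a case of Theorem \ref{t:first}(1), since a module is $K$-contractible. It also follows from parallel transport alone, as we note at the end of Section \ref{s:general}. That argument is close to the Euler vector field method of \cite{KLS17b}, where genericity is removed from Theorem \ref{t:third}.


\section{Generic actions} \label{s:generic}

\noindent
We first list the facts that we use about a normal Stein $G$-space $Z$. The quotient $Z\git G$ is a normal Stein space. Each fibre of $Z\to Z\git G$ contains exactly one closed orbit. This orbit is a subvariety, has reductive stabilisers, and lies in the closure of every orbit in the fibre \cite{Snow}. A \textit{saturated} set is a union of fibres. Holomorphic $K$-equivariant maps are $G$-equivariant, so equivariant holomorphic sections of $G$-vector bundles can be produced by averaging over $K$.

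\smallskip\noindent
\textit{Slice theorem} \cite{Luna, Snow}. A closed orbit $Gz$ with $G_z=H$ has a saturated neighbourhood of the form $G\times^H\Sigma$, where $\Sigma$ is a locally closed $H$-stable subvariety through $z$. If $Z$ is smooth, then $\Sigma$ can be identified with a saturated neighbourhood of $0$ in an $H$-module, with $z$ corresponding to $0$.

\smallskip\noindent
\textit{Kempf--Ness sets} \cite{Heinzner, HH}. There is a closed subset $R\subset Z$ consisting of one $K$-orbit in each closed $G$-orbit, such that $R/K\to Z\git G$ is a homeomorphism and $G_z=K_z^\C$ for $z\in R$. In particular, $R\to Z\git G$ is proper.

\smallskip
Embed $G$ as a closed subgroup of some $\mathrm{SL}_r(\C)$. Then $G$ is closed in the space $M$ of $r\times r$ matrices. We let $G$ act on itself, on its Lie algebra $\mathfrak g$, and on $M$ by conjugation. For $U\subset Q$ open, let $\A(U)$ be the group of equivariant holomorphic maps $p^{-1}(U)\to G$. If $\gamma\in\A(U)$, then $x\mapsto\gamma(x)x$ is a $G$-biholomorphism over $U$, with inverse $x\mapsto\gamma(x)^{-1}x$. The converse is \cite[Lemma 6]{KLS15}; we include the proof.

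\begin{lemma} \label{l:gamma}
Let $X$ be generic and let $\psi$ be a continuous equivariant self-map of $p^{-1}(U)$ over $U$. There is a unique map $\gamma_\psi:X_\pr\cap p^{-1}(U)\to G$ with $\psi(x)=\gamma_\psi(x)x$. It is continuous and equivariant. If $\psi$ is holomorphic, then $\gamma_\psi$ extends to an element of $\A(U)$, and $\psi(x)=\gamma_\psi(x)x$ on all of $p^{-1}(U)$.
\end{lemma}

\begin{proof}
By the slice theorem, $X_\pr\to Q_\pr$ is a holomorphic principal $G$-bundle. So $\gamma_\psi$ exists, is unique, and is as regular as $\psi$. It is equivariant because $\gamma_\psi(hx)hx=h\gamma_\psi(x)x$. If it is holomorphic, it extends as a map to $M$, since $X$ is normal and $X\setminus X_\pr$ has codimension at least $2$. By continuity, the extension takes values in $G$ and satisfies the same identities.
\end{proof}

By a \textit{bundle} over an open subset of $Q$ we shall mean a cocycle $(\gamma_{ij})$ with values in $\A$, relative to some open cover $(U_i)$. Its total space $E$ is glued from the charts $p^{-1}(U_i)\times G$ by identifying $(x,g)$ in chart $i$ with $(x,g\gamma_{ij}(x))$ in chart $j$. The group $G$ acts on $E$ by
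\[ h(x,g)=(hx,hgh^{-1}). \]
Unless otherwise stated, a \textit{section} $\sigma$ over $U\subset Q$ is an equivariant holomorphic section of $E$ over $p^{-1}(U)$, that is, a family $\sigma_i\in\A(U\cap U_i)$ with $\sigma_j=\sigma_i\gamma_{ij}$. Sections can be multiplied on the left by elements of $\A(U)$. Two sections $\sigma$, $\tau$ have a quotient $\tau\sigma^{-1}\in\A(U)$.

Now let $X$ and $Y$ be generic and locally $G$-biholomorphic over $Q$. Lemma \ref{l:gamma}, applied to $\phi_j^{-1}\circ\phi_i$, gives $\gamma_{ij}\in\A(U_i\cap U_j)$ with
\[ \phi_i(x)=\gamma_{ij}(x)\phi_j(x). \]
By uniqueness, $\gamma_{ij}\gamma_{jk}=\gamma_{ik}$, so we have a bundle $E$ over $Q$. If $\sigma$ is a section over $Q$, then the $G$-biholomorphisms $x\mapsto\phi_i(\sigma_i(x)x)=\sigma_i(x)\phi_i(x)$ agree on overlaps and define a $G$-biholomorphism $X\to Y$ over $Q$. Thus, \textit{to prove the theorems in the introduction, it suffices to find a section of $E$ over $Q$.}


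\section{An equivariant Oka principle} \label{s:oka}

\noindent
In this section, $E$ is any bundle over $Q$, and $X$ need not be generic.

Using $M$ in place of $G$ in the charts, we obtain a $G$-vector bundle $E_M$ over $X$ that contains $E$ as a closed subvariety. Hence $E$ is Stein and has a quotient $E\git G\to Q$. Call the orbit of $(x,g)\in E$ \textit{admissible} if $Gx$ is closed and $g$ commutes with $G_x$. Such an orbit is the image of an equivariant holomorphic section of $E$ over $Gx$. It is therefore closed, and we view it as a point of $E\git G$.

\begin{theorem} \label{t:oka}
If $E\git G\to Q$ has a continuous right inverse $c$ whose values are admissible orbits, then $E$ has a section over $Q$.
\end{theorem}

This is a variant of a special case of the theorem of \cite{HK}. We prove it after two lemmas.

Let $B=Q\times\C^k$, $k\geq 0$. This is the quotient of $X\times\C^k$, with the trivial action on the second factor. The definitions of Section \ref{s:generic} apply over $B$, and we keep the letters $p$, $\A$, and $E$ for the quotient map, the sheaf, and the pulled-back bundle. We write $t$ for the last coordinate on $B\times\C$.

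\begin{lemma} \label{l:transport}
Let $F$ be a bundle over $\Omega\times D$, where $\Omega\subset B$ is open and Stein, and $D\subset\C$ is a convex open neighbourhood of $0$. Every section of $F$ over $\Omega\times\{0\}$ extends to a section over $\Omega\times D$.
\end{lemma}

\begin{proof}
Let $(\gamma_{ij})$ define $F$. The maps $\gamma_{ij}^{-1}\partial_t\gamma_{ij}$ form an additive cocycle with values in the adjoint vector bundle of $F$ on the Stein space $p^{-1}(\Omega)\times D$. By Cartan's Theorem B, there are holomorphic $\mathfrak g$-valued maps $\xi_i$ with
\[ \xi_j=\gamma_{ij}^{-1}\xi_i\gamma_{ij}+\gamma_{ij}^{-1}\partial_t\gamma_{ij}. \]
After averaging over $K$, the $\xi_i$ are equivariant. The displayed relation says that the differential equations $\partial_t\sigma_i=\sigma_i\xi_i$ are compatible with the rule $\sigma_j=\sigma_i\gamma_{ij}$. The equations are linear and $D$ is simply connected, so the solution with the given initial value exists for all $t\in D$. It is holomorphic in all variables, $G$-valued because the $\xi_i$ are $\mathfrak g$-valued, and equivariant by uniqueness.
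\end{proof}

Let $I=[0,1]\subset\C$ and let $C\subset B$ be compact. Two sections $\sigma$, $\sigma'$ of $E$ near $C$ are \textit{homotopic} if some section near $C\times I$ in $B\times\C$ restricts to them at $t=0$ and $t=1$. Equivalently, $\sigma'=\beta(\cdot,1)\sigma$, where $\beta$ is a section of $\A$ near $C\times I$ with $\beta(\cdot,0)=1$. This is an equivalence relation, since such $\beta$ form a group. Let $\pi(C)$ be the set of equivalence classes. We call $C$ a \textit{Stein compact} if it has a basis of Stein neighbourhoods. In that case $C\times I$ is a Stein compact too.

\begin{lemma} \label{l:slide}
Let $u:B\to\R$ be continuous. For a Stein compact $C\subset B$, let $\widehat C=\{(b,u(b)):b\in C\}\subset B\times\C$. There are maps $\pi(\widehat C)\to\pi(C)$ that commute with restriction to smaller Stein compacts.
\end{lemma}

\begin{proof}
The change of variable $t\mapsto 1/(1+e^{-t})$ is biholomorphic near $\R$, so we may assume that $0<u<1$. Then $C\times I$ is the union of the compact sets
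\[ C_-=\{(b,t)\in C\times I:t\leq u(b)\},\qquad C_+=\{(b,t)\in C\times I:t\geq u(b)\}, \]
whose intersection is $\widehat C$. Let $\sigma$ be a section of $E$ near $\widehat C$. Choose open neighbourhoods $U_\pm$ of $C_\pm$ such that $\sigma$ is defined on $U_-\cap U_+$. Use $\sigma$ to glue the trivial bundle over $U_-$ to $E$ over $U_+$. The result is a bundle $F$ over $U_-\cup U_+$. A section of $F$ near $C\times I$ is a pair $(\alpha,\tau)$, where $\alpha$ is a section of $\A$ near $C_-$, $\tau$ is a section of $E$ near $C_+$, and
\[ \tau=\alpha\sigma\quad\text{near }\widehat C. \]
Now $U_-\cup U_+$ contains a neighbourhood $\Omega\times D$ of $C\times I$ as in Lemma \ref{l:transport}, with $\Omega\times\{0\}\subset U_-$. Hence there is such a pair with $\alpha(\cdot,0)=1$. Since $C\times\{1\}\subset C_+$, we obtain a section $\tau(\cdot,1)$ of $E$ near $C$. Call it a \textit{slide} of $\sigma$.

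Any two slides of $\sigma$ are homotopic. Indeed, if $(\alpha',\tau')$ is a second pair, then $\alpha'\alpha^{-1}=\tau'\tau^{-1}$ near $\widehat C$. The two sides thus define a section of $\A$ near $C\times I$, equal to $1$ at $t=0$ and to $\tau'\tau^{-1}$ at $t=1$.

A homotopy between $\sigma$ and $\sigma'$ is a section near the graph of $u$ over the Stein compact $C\times I$. A slide of this section is a homotopy between a slide of $\sigma$ and a slide of $\sigma'$. So taking slides defines a map $\pi(\widehat C)\to\pi(C)$. It commutes with restriction, since the restriction of a slide is a slide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:oka}]
Like every finite-dimensional reduced Stein space, $Q$ admits a proper injective holomorphic map $f$ into some $\C^d$ \cite{Narasimhan}. Let $u=(u_1,\dots,u_n):Q\to\R^n$, $n=2d$, consist of the real and imaginary parts of $f$. For $m\geq 1$ and $0\leq k\leq n$, set
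\[ L_m=\{q\in Q:|f(q)|\leq m\},\qquad L_m^k=\{(q,u_1(q),\dots,u_k(q)):q\in L_m\}\subset Q\times\C^k. \]
The set $L_m^k$ is the preimage of a compact convex set by the proper holomorphic map $f\times\mathrm{id}$, so it is a Stein compact.

\smallskip\noindent
\textit{Step 1. There are sections $\sigma_m$ near $L_m^n$ such that $\sigma_{m+1}$ is homotopic to $\sigma_m$ near $L_m^n$.}

The subset $G\subset M$ is a closed orbit for the action of $G\times G$ by left and right multiplication. By the slice theorem, it has an invariant open neighbourhood $N$ with a $G\times G$-equivariant holomorphic retraction $N\to G$. In each chart this gives the same $G$-invariant open neighbourhood $E_N$ of $E$ in $E_M$ and the same equivariant holomorphic retraction $\rho:E_N\to E$ over $X$.

Let $S$ be the part of a Kempf--Ness set of $E$ that lies over the closed subset $c(Q)$ of $E\git G$. Then $S\to Q$ is proper and surjective, and its fibre $S_q$ lies in the orbit $c(q)$. Write $\bar s$ for the image in $X$ of $s\in S$. Fix a continuous norm on $E_M$. By compactness, there are $\epsilon_1\geq\epsilon_2\geq\cdots>0$ such that, for $s\in S$ over $L_m$, the $\epsilon_m$-ball about $s$ in the fibre of $E_M$ lies in $E_N$.

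The orbit $c(q)$ is the image of a section of $E_M$ over a closed orbit in $X$. Extend this section by Cartan's Theorem B and average over $K$. We get an equivariant holomorphic section $v_q$ of $E_M$ over $X$ with $v_q(\bar s)=s$ for $s\in S_q$. By properness, $\|v_q(\bar s)-s\|<\epsilon_m$ for all $s\in S$ over a neighbourhood of $q$. Cover $L_m$ by finitely many such neighbourhoods, of points $q_l$, and take a subordinate partition of unity. As $u$ is injective, the Stone--Weierstrass theorem lets us approximate its members on $L_m$ by polynomials $P_l$ in $u$. Thus we obtain an equivariant holomorphic section
\[ w_m(x,z)=\sum_l P_l(z)\,v_{q_l}(x) \]
of $E_M$ over $X\times\C^n$ with $\|w_m(\bar s,u(q))-s\|<\epsilon_m$ for all $q\in L_m$ and $s\in S_q$.

Let $w=(1-t)w_m+tw_{m+1}$, and let $O\subset X\times\C^n\times\C$ be the invariant open set on which $w$ takes values in $E_N$. Consider the set of $(q,z,t)$ such that $(\bar s,z,t)\in O$ for all $s\in S_q$. It is open by properness, and it contains $L_m^n\times I$ because balls are convex. Over each of its points, $O$ contains the closed orbit. Being open and invariant, $O$ then contains the whole fibre. Hence $\rho\circ w$ is a section of $E$ near $L_m^n\times I$, and we can take $\sigma_m=\rho\circ w_m$.

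\smallskip\noindent
\textit{Step 2. There are sections $\tau_m$ near $L_m$ such that $\tau_{m+1}$ is homotopic to $\tau_m$ near $L_m$.}

Since $L_m^k$ is the graph of $u_k$ over $L_m^{k-1}$, Lemma \ref{l:slide} gives maps
\[ \pi(L_m^n)\to\pi(L_m^{n-1})\to\cdots\to\pi(L_m^0)=\pi(L_m) \]
that commute with restriction from $m+1$ to $m$. Let $\tau_m$ represent the image of the class of $\sigma_m$.

\smallskip\noindent
\textit{Step 3. Passage to the limit.}

Choose $K$-stable compact sets $X_1\subset X_2\subset\cdots$, with $X_m\subset p^{-1}(L_m)$, whose interiors cover $X$. We modify $\tau_2,\tau_3,\dots$ in turn within their homotopy classes. Write $\tau_m=\beta(\cdot,1)\tau_{m+1}$, where $\beta$ is a section of $\A$ near $L_m\times I$ with $\beta(\cdot,0)=1$. The holomorphic hull of $X_m\times I$ in $X\times\C$ lies in $p^{-1}(L_m)\times I$. By the Oka--Weil theorem and averaging, $\beta^{-1}\partial_t\beta$ can be approximated on $X_m\times I$ by an equivariant holomorphic map $\xi:X\times\C\to\mathfrak g$. The solution of $\partial_t\tilde\beta=\tilde\beta\xi$ with $\tilde\beta(\cdot,0)=1$ belongs to $\A(Q\times\C)$ and approximates $\beta$ on $X_m\times I$. Replacing $\tau_{m+1}$ by $\tilde\beta(\cdot,1)\tau_{m+1}$, we can arrange that
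\[ \|\tau_{m+1}\tau_m^{-1}-1\|<2^{-m}\quad\text{on }X_m \]
in the operator norm on $M$. Then the products $\tau_l\tau_m^{-1}=(\tau_l\tau_{l-1}^{-1})\cdots(\tau_{m+1}\tau_m^{-1})$ converge uniformly on $X_m$ as $l\to\infty$. The limits lie in $G$, which is closed in $M$. Hence $(\tau_l)$ converges locally uniformly on $X$ to a section of $E$ over $Q$.
\end{proof}


\section{Abelian reductive groups} \label{s:abelian}

\noindent
From now on, $X$ and $Y$ are generic and locally $G$-biholomorphic over $Q$, and $E$ is the bundle constructed at the end of Section \ref{s:generic}. The abelian case does not require Theorem \ref{t:oka}. It uses Smith's theorem that a homeomorphism of prime power order of a $\Z$-acyclic manifold has a fixed point \cite[Ch.~III]{Bredon}.

\begin{theorem} \label{t:abelian}
If $G$ is abelian and $X$ is smooth and $\Z$-acyclic, then $E$ has a section over $Q$.
\end{theorem}

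\begin{proof}
The maps $\gamma_{ij}$ are $G$-invariant, and $G$ is a product of copies of $\C^*$ and of finite cyclic subgroups of $\C^*$. We treat each component of the cocycle separately, so suppose that the $\gamma_{ij}$ take values in one such factor $A$. We have $H^1(X,\O^*)\cong H^2(X,\Z)=0$, and $H^1(X,A)=0$ when $A$ is finite. So there are holomorphic maps $b_i:p^{-1}(U_i)\to A$ with $b_j=b_i\gamma_{ij}$. We must make them invariant.

For $k\in K$, the function $\chi_k=(b_i\circ k)/b_i$ does not depend on $i$, so it is defined on all of $X$. If $A$ is finite, $\chi_k$ is constant. If $A=\C^*$, write the closed holomorphic form $\int_K(d\chi_k/\chi_k)\,dk$ as $dh$, where the Haar measure has mass $1$, and replace $b_i$ by $b_ie^h$. This replaces $db_i/b_i$ by its average over $K$, so the new functions $\chi_k$ are constant.

In both cases, $k\mapsto\chi_k$ is now a continuous character of $K$, and $\chi_k=1$ if $k$ has a fixed point in $X$. By Smith's theorem, this holds for all elements of prime power order. These generate a dense subgroup of $K$. Hence the character is trivial and the $b_i$ are invariant.
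\end{proof}


\section{General reductive groups} \label{s:general}

\noindent
We use the equivariant covering homotopy theorem in the following form \cite[Prop.~1.11, Cor.~1.13, Cor.~2.11]{Lashof}. If a topological principal $G$-bundle over $X$ carries a lift of the $K$-action that commutes with the principal action, then its pullbacks by $K$-homotopic maps $X\to X$ are $K$-equivariantly isomorphic.

\begin{theorem} \label{t:contractible}
If $X$ is $K$-contractible, then $E$ has a section over $Q$.
\end{theorem}

\begin{proof}
The principal action $(x,g)\mapsto(x,hg)$ on $E$ commutes with the lift $(x,g)\mapsto(kx,gk^{-1})$ of the $K$-action. The pullback of $E$ by a constant $K$-equivariant map is $X\times G$, with actions given by the same formulas. So there is a homeomorphism $X\times G\to E$ over $X$ that respects both actions. It takes $x\mapsto(x,1)$ to a continuous section $s:X\to E$ that is equivariant for the action $k(x,g)=(kx,kgk^{-1})$.

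Let $R$ be a Kempf--Ness set of $X$. If $x\in R$ and $s(x)=(x,g)$, then $g$ commutes with $K_x$, and hence with $G_x=K_x^\C$. Thus the orbit of $s(x)$ is admissible. The continuous map $Q\cong R/K\to E\git G$ induced by $s$ satisfies the hypothesis of Theorem \ref{t:oka}.
\end{proof}

This completes the proof of Theorem \ref{t:first}, and hence of Theorem \ref{t:third}.

When $X$ is a $G$-module, one can argue more directly. Pull $E$ back by the map $X\times\C\to X$, $(x,t)\mapsto tx$. Over $t=0$, the pullback has the constant section given by $(0,1)\in E$ in any chart containing $0$. Lemma \ref{l:transport} extends this section to $Q\times\C$, and at $t=1$ we have a section of $E$.


\section{Smooth equivariant maps} \label{s:smooth}

\noindent
The following result proves Theorem \ref{t:second}.

\begin{theorem} \label{t:smooth}
If $X$ and $Y$ are smooth and there is a smooth $G$-equivariant map $X\to Y$ over $Q$, then $E$ has a section over $Q$.
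\end{theorem}

The given map defines a right inverse of $E\git G\to Q$ over $Q_\pr$, and we shall show that it extends continuously to $Q$. This is a local question, settled by the next lemma. We need the lemma only for constant sequences of maps, but the general statement is the one suited to induction. Convergence of smooth maps means locally uniform convergence with all derivatives.

\begin{lemma} \label{l:limit}
Let $X$ be a generic Stein $G$-manifold, not necessarily connected. Let $\psi:X\to X$ be a smooth equivariant map over $Q$, and let $Gx$ be a closed orbit. There is $g\in G$, commuting with $G_x$ and equal to $\gamma_\psi(x)$ if $\psi$ is holomorphic, with the following property.

If $\psi_\nu\to\psi$ are smooth equivariant maps over $Q$, and $q_\nu\to p(x)$ with $q_\nu\in Q_\pr$, then along a subsequence there are $x_\nu\in p^{-1}(q_\nu)$ with $x_\nu\to x$ and $\gamma_{\psi_\nu}(x_\nu)\to g$.
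\end{lemma}

\begin{proof}
We use induction on the dimension and then the number of components of $H=G_x$. If $H$ is trivial, then $X$ is a principal bundle near $x$, and $g=\gamma_\psi(x)$ works. So assume that $H$ is not trivial.

By the slice theorem, we may take $X$ to be a saturated neighbourhood of $x=(0,o)$ in $\C^d\times T$. Here $T=G\times^HW$ for an $H$-module $W$ with $W^H=0$, and $o=[1,0]$. The dilations $t\cdot[h,w]=[h,tw]$ commute with $G$ and preserve $T_\pr$, so $T$ is generic. They descend to $P=T\git G=W\git H$. Write
\[ \psi(\zeta,y)=(\zeta,\psi^\zeta(y)),\qquad \psi_\nu(\zeta,y)=(\zeta,\psi_\nu^\zeta(y)). \]
If $[a,w]$ is fixed by $H$, then $H\subset aH_wa^{-1}\subset aHa^{-1}$. Comparing dimensions and numbers of components, we get equality throughout, so $w=0$ and $a$ normalises $H$. It follows that all the maps $\psi^\zeta$ and $\psi^\zeta_\nu$ preserve the zero section of the vector bundle $T\to G/H$.

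\smallskip\noindent
\textit{The element $g$.} The normal derivative
\[ \delta(y)=\lim_{t\to0^+}t^{-1}\cdot\psi^0(t\cdot y) \]
is an equivariant self-map of $T$ over $P$. It has the form $\delta[h,w]=[ha,\ell(w)]$, where $\psi^0(o)=[a,0]$, the map $\ell:W\to W$ is real linear, and $\ell(hw)=(a^{-1}ha)\ell(w)$ for $h\in H$.

We claim that $\ell$ is complex linear. Let $\mathfrak h$ be the Lie algebra of $H$, so that $W=\mathfrak hW\oplus W^{\mathfrak h}$. For $\xi\in\mathfrak h$ we have $\ell(\xi w)=(a^{-1}\xi a)\ell(w)$. Hence $\ell$ is complex linear on $\mathfrak hW$ and preserves $W^{\mathfrak h}$. If $w\in W^{\mathfrak h}$, then $w$ and $\ell(w)$ have finite $H$-orbits and the same image in $P$, so $\ell(w)\in Hw$. Thus $W^{\mathfrak h}$ is the union of the finitely many real subspaces on which $\ell$ agrees with an element of $H$. It must equal one of them, and the claim follows.

So $\delta$ is holomorphic, and by Lemma \ref{l:gamma}, $\gamma_\delta$ is defined and holomorphic on all of $T$. Since $\delta$ commutes with dilations, $\gamma_\delta$ is invariant under them. Hence $\gamma_\delta[1,w]=\gamma_\delta(o)$ for all $w\in W$. Let $g=\gamma_\delta(o)$, which commutes with $H$ by equivariance. If $\psi$ is holomorphic, then $t^{-1}\cdot\psi^0(t\cdot y)=\gamma_\psi(0,t\cdot y)y$. Letting $t\to0$ with $y=[1,w]\in T_\pr$, we see that $g=\gamma_\psi(x)$.

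\smallskip\noindent
\textit{The points $x_\nu$.} Take homogeneous generators $F_i$ of the $H$-invariant polynomials on $W$, of degrees $d_i>0$, and set $|z|=\max|F_i(z)|^{1/d_i}$ for $z\in P$. Then $|t\cdot z|=t|z|$ for $t>0$, and $\{|z|=1\}$ is compact. Since $H$ is not trivial, the $P$-component of $q_\nu$ is not the image of $o$. So
\[ q_\nu=(\zeta_\nu,t_\nu\cdot z_\nu),\qquad |z_\nu|=1,\quad t_\nu>0,\quad t_\nu\to0,\quad\zeta_\nu\to0, \]
with $z_\nu\in P_\pr$. Along a subsequence, $z_\nu\to z$. Choose $y_0=[1,w]$ in the closed orbit over $z$. Then $w\neq0$, so $G_{y_0}=H_w$ is a proper subgroup of $H$.

For large $\nu$, the maps
\[ \delta_\nu(y)=t_\nu^{-1}\cdot\psi_\nu^{\zeta_\nu}(t_\nu\cdot y) \]
are smooth equivariant self-maps, over $P$, of the Stein open subset of $T$ lying above $\{|\cdot|<2\}$. They converge to $\delta$. To see this, use local trivialisations of $T\to G/H$, and let $\omega_\nu(\zeta,b,v)$ be the fibre component of $\psi_\nu^\zeta(b,v)$. It vanishes for $v=0$, so the fibre component of $\delta_\nu(b,v)$ is
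\[ \int_0^1D_v\omega_\nu(\zeta_\nu,b,st_\nu v)\,v\,ds, \]
which converges to that of $\delta$ with all derivatives. The same is clear for the base component.

Apply the induction hypothesis to $\delta_\nu\to\delta$ at $y_0$, recalling that $\delta$ is holomorphic. Along a further subsequence, there are $y_\nu\to y_0$ over $z_\nu$ with $\gamma_{\delta_\nu}(y_\nu)\to\gamma_\delta(y_0)=g$. The points $x_\nu=(\zeta_\nu,t_\nu\cdot y_\nu)$ lie over $q_\nu$, converge to $x$, and satisfy $\gamma_{\psi_\nu}(x_\nu)=\gamma_{\delta_\nu}(y_\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:smooth}]
Let $\psi:X\to Y$ be the given map and let $\gamma_i=\gamma_{\phi_i^{-1}\circ\psi}$. Then $\psi(x)=\gamma_i(x)\phi_i(x)$ on $X_\pr\cap p^{-1}(U_i)$, so $\gamma_j=\gamma_i\gamma_{ij}$. Thus $x\mapsto(x,\gamma_i(x))$ is a continuous $G$-equivariant section of $E$ over $X_\pr$. It induces a continuous map $c:Q_\pr\to E\git G$ over $Q$.

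Let $q\in U_i$, and let $x$ lie in the closed orbit over $q$. Apply Lemma \ref{l:limit} over a Stein neighbourhood of $q$ to the constant sequence $\phi_i^{-1}\circ\psi$. We find an admissible orbit $G(x,g)$ such that every sequence in $Q_\pr$ converging to $q$ has a subsequence along which $c$ converges to this orbit. Hence $c$ has a limit at every point of $Q$, and the limit is admissible. Since $Q_\pr$ is dense and $E\git G$ is metrisable, these limits define a continuous right inverse of $E\git G\to Q$. Now Theorem \ref{t:oka} applies.
\end{proof}


\end{document}
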